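\documentclass[11pt, a4paper]{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\proj}{\mathfrak{p}}
\DeclareMathOperator{\pa}{pa}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{A direct proof that mDAGs determine\\ the margins of Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A Bayesian network with latent variables induces a model on its
  observed variables.  Evans showed that this model depends only on a
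  hyper-graph, the mDAG obtained by latent projection.  His proof
  reduces the network to a canonical form by repeating three graphical
  moves, each of which must be shown to preserve both the model and
  the projection.

  We replace the reduction with a single construction.  The error
  variables of one network are placed at suitable vertices of the
  other, whose latent vertices pass on everything they receive.  The
  proof uses only the definitions, holds for arbitrary state-spaces,
  and shows that an inclusion of projections gives an inclusion of
  models.  We also obtain short proofs that hyper-edges are necessary,
  and that the two networks agree under interventions.
\end{abstract}

\section{Introduction}

In a directed acyclic graph (DAG) model, or Bayesian network, every
variable is generated from its parents and an independent error.  When
only some variables are observed, the resulting set of distributions
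is usually hard to describe, and infinitely many DAGs share any given
set of observed vertices.  It is therefore useful to know which
features of the latent structure matter.

The latent projection of Verma and Pearl \citep[see][]{pearl:09}
records which observed vertices are joined by directed paths through
latent ones, and which pairs have a hidden common cause.  This is
enough to recover the conditional independences, but not the whole
model.  \citet{evans:16} recorded all \emph{sets} with a hidden common
cause, and called the resulting hyper-graph an mDAG.  His main theorem
(Theorem 4.13; we use the arXiv numbering throughout) says that two
DAGs with the same mDAG induce the same model on their observed
variables.

Here we prove that theorem by making one DAG simulate the other.  Each
observed variable is a function of its parents in the mDAG and of
certain errors.  The directed edges of the mDAG guarantee that the
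second DAG can deliver those parents.  The hyper-edges guarantee that
each error can be put at one vertex of the second DAG from which it
reaches every variable that needs it.  Neither graph is altered, so
there is no reduction to carry out and no graphical invariance to
check.

Sections \ref{sec:dags} and \ref{sec:latent} define the models and
describe earlier work.  Section \ref{sec:mdags} defines the projection
and gives the whole proof, as Theorem \ref{thm:main}.  Two
consequences follow in Sections \ref{sec:markov} and
\ref{sec:causal}, and Section \ref{sec:discuss} discusses the limits
of the argument.

\section{Directed Graphical Models} \label{sec:dags}

All graphs are finite, and a directed path may consist of a single
vertex.  We write $\pa_\D(a)$ for the parents of $a$ in a DAG $\D$.
For a set $A$ of vertices, $\pa_\D(A) = \bigcup_{a \in A} \pa_\D(a)$
and $X_A = (X_a : a \in A)$; an empty tuple is a constant.  A
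\emph{topological order} lists every vertex after its parents.

\begin{dfn}[Structural System]
  A \emph{structural system} $(X,E)$ for $\D$ consists of independent
  \emph{errors} $E_a$ and random variables $X_a$, indexed by the
  vertices of $\D$, such that
  \[
    X_a = f_a(X_{\pa_\D(a)}, E_a)
  \]
  for some measurable functions $f_a$.
\end{dfn}

By acyclicity the errors and functions determine $X$.  The joint
distributions that arise are those with the \emph{structural equation
  property}, and they form the DAG model of \citet[Definition
2.2]{evans:16}.

\section{Latent Variables} \label{sec:latent}

From now on $\D$ has vertex set $V \dot\cup U$, where $V$ is
\emph{observed} and $U$ is \emph{latent}.  The state-spaces $\X_v$ of
the observed variables are fixed.

\begin{dfn}
  The \emph{marginal model} $\M(\D,V)$ is the set of distributions of
  $X_V$, as $(X,E)$ ranges over the structural systems for $\D$.  The
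  state-spaces of the errors and latent variables may be chosen
  freely.
\end{dfn}

\begin{rmk}
  Every variable constructed in the proof of Theorem \ref{thm:main} is
  a finite tuple of given ones, on the same probability space.  The
  proof thus applies to arbitrary measurable state-spaces, and equally
  within the Lebesgue--Rokhlin setting of \citet{evans:16}.
\end{rmk}

\subsection{Existing Results}

The proof in \citet{evans:16} uses three moves: making a latent vertex
parentless by joining its parents to its children; deleting a
parentless latent vertex whose children are all children of another;
and deleting one with at most one child.  His Lemmas 3.7--3.9 show
that these preserve the marginal model, and Lemmas 4.11 and 4.12 that
they preserve the projection.  Lemma 4.11 concerns a single latent
vertex, and extends to several because projections can be taken in
stages (Theorem 4.10, proved in his appendix).  The moves are then
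repeated until a canonical DAG is reached.  The later accounts we know
of follow the same route \citep{ansanelli:24, ansanelli:25, carey:25}.

We use none of these results, but our elementary operations all have
precedents.  Eliminating latent variables by substitution is the usual
way to marginalize structural equations \citep{forre:17, bongers:21}.
A latent variable that stores its inputs appears in the proof of
Evans's Lemma 3.7, and independent sources are grouped into tuples in
his Lemmas 3.8 and 3.9 and in \citet{fritz:12}.  In related work,
\citet{lugt:25} compares circuits through their input-output
connectivity, and observes that Evans's first move rests on the
ability to copy classical information.  Our contribution is to apply
these operations to the whole graph at once, by means of the map
$\varphi$ in \eqref{eqn:phi} below.  This makes the moves, their
invariance lemmas and the canonical form unnecessary.

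\section{mDAGs} \label{sec:mdags}

The next two definitions are those of \citet{evans:16}, the second
being specialized to DAGs.

\begin{dfn}
  An \emph{mDAG} on $V$ is a DAG on $V$ together with a family of
  non-empty subsets of $V$, its \emph{faces}, which includes the
  singletons and is closed under taking non-empty subsets.  We write
  $\G \subseteq \G'$ if every directed edge and every face of $\G$
  belongs to $\G'$.
\end{dfn}

\subsection{Latent Projection}

\begin{dfn} \label{dfn:proj}
  The \emph{latent projection} $\G = \proj(\D,V)$ is the following
  mDAG on $V$.
  \begin{itemize}
  \item For $w \neq v$, there is an edge $w \rightarrow v$ if $\D$ has
    a directed path from $w$ to $v$ whose non-endpoints are latent.
  \item A non-empty set $W \subseteq V$ is a face if it has a
    \emph{hidden common cause}: a vertex of $\D$ from which each
    $w \in W$ is reached by a directed path lying in $U \cup \{w\}$.
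  \end{itemize}
\end{dfn}

For $v \in V$, let $H(v)$ be the set of vertices from which $v$ is
reached by a directed path lying in $U \cup \{v\}$.  It contains $v$,
and its other members are latent.  In this notation Definition
\ref{dfn:proj} reads
\begin{gather}
  \pa_\G(v) = V \cap \pa_\D(H(v)), \label{eqn:edges}\\
  W \text{ is a face of } \G \iff
  \bigcap_{w \in W} H(w) \neq \emptyset
  \qquad (\emptyset \neq W \subseteq V). \label{eqn:faces}
\end{gather}
Here \eqref{eqn:faces} is a literal restatement, and \eqref{eqn:edges}
comes from separating the first edge of a path from the rest.

\subsection{Simulation}

\begin{thm} \label{thm:main}
  Let $\D$ and $\D'$ be DAGs with vertices $V \dot\cup U$ and
  $V \dot\cup U'$.  Then
  \[
    \proj(\D,V) \subseteq \proj(\D',V)
    \quad\Longrightarrow\quad \M(\D,V) \subseteq \M(\D',V).
  \]
  In particular, if the two projections are equal then
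  $\M(\D,V) = \M(\D',V)$.
\end{thm}

\begin{proof}
  Call the projections $\G \subseteq \G'$, and let $H'(v)$ be the
  analogue of $H(v)$ in $\D'$.  Given a structural system $(X,E)$ for
  $\D$, we construct a system $(Y,F)$ for $\D'$ with $Y_V = X_V$.

  A parent of a vertex in $H(v)$ belongs to $H(v)$ if it is latent,
  and to $\pa_\G(v)$ if it is observed.  So composing the functions
  $f_a$, $a \in H(v)$, in topological order gives a measurable $g_v$
  with
  \begin{equation} \label{eqn:subst}
    X_v = g_v(X_{\pa_\G(v)}, E_{H(v)}), \qquad v \in V.
  \end{equation}

  For each $a \in \bigcup_v H(v)$, the set $\{v : a \in H(v)\}$ is a
  face of $\G$, and hence of $\G'$.  By \eqref{eqn:faces} we can
  choose a vertex $\varphi(a)$ of $\D'$ such that, for all $v \in V$,
  \begin{equation} \label{eqn:phi}
    a \in H(v) \quad\Longrightarrow\quad \varphi(a) \in H'(v).
  \end{equation}
  Going through the vertices $b$ of $\D'$ in topological order, define
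  the error, input and value at $b$ by
  \[
    F_b = (E_a : \varphi(a) = b), \qquad
    I_b = (Y_{\pa_{\D'}(b)}, F_b), \qquad
    Y_b = \begin{cases} I_b & \text{if } b \in U',\\
                        X_b & \text{if } b \in V. \end{cases}
  \]
  The $F_b$ are disjoint groups of independent variables, so they are
  independent.

  It remains to see that each $Y_b$ is a measurable function of $I_b$.
  For latent $b$ the function is the identity, so take $v \in V$.
  Whenever $u \rightarrow c$ in $\D'$ with $u$ latent, $I_u$ is an
  entry of $I_c$.  Following paths, we find that the nested tuple
  $I_v$ contains $I_b$ for every $b \in H'(v)$.  Hence it contains
  $X_w$ for all $w \in \pa_{\G'}(v) \supseteq \pa_\G(v)$, by
  \eqref{eqn:edges} for $\D'$, and $E_a$ for all $a \in H(v)$, by
  \eqref{eqn:phi}.  By \eqref{eqn:subst}, applying $g_v$ to the
  appropriate entries of $I_v$ gives $X_v = Y_v$.
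\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[>=stealth,
  rv/.style={circle, draw, very thick, minimum size=6.5mm, inner sep=0.5mm},
  lv/.style={rv, color=red},
  de/.style={->, very thick, color=blue},
  le/.style={->, very thick, color=red}]
\begin{scope}
  \node[rv] (1) at (0,3) {$1$};
  \node[rv] (2) at (-1.2,0) {$2$};
  \node[rv] (3) at (0,0) {$3$};
  \node[rv] (4) at (1.2,0) {$4$};
  \node[lv] (s) at (-0.4,1.9) {$s$};
  \node[lv] (t) at (0.6,1.1) {$t$};
  \draw[le] (1) -- (s); \draw[le] (s) -- (2); \draw[le] (s) -- (t);
  \draw[le] (t) -- (3); \draw[le] (t) -- (4);
  \node at (0,-1.5) {(a)};
\end{scope}
\begin{scope}[xshift=4.4cm]
  \node[rv] (1) at (0,3) {$1$};
  \node[rv] (2) at (-1.2,0) {$2$};
  \node[rv] (3) at (0,0) {$3$};
  \node[rv] (4) at (1.2,0) {$4$};
  \node[lv] (q) at (-0.8,1.2) {$q$};
  \node[lv] (r) at (0.4,1.5) {$r$};
  \draw[le] (1) -- (q); \draw[le] (r) -- (q); \draw[le] (r) -- (4);
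  \draw[le] (q) -- (2); \draw[le] (q) -- (3);
  \draw[de] (1) to[bend left=40] (4);
  \node at (0,-1.5) {(b)};
\end{scope}
\begin{scope}[xshift=8.8cm]
  \node[rv] (1) at (0,3) {$1$};
  \node[rv] (2) at (-1.2,0) {$2$};
  \node[rv] (3) at (0,0) {$3$};
  \node[rv] (4) at (1.2,0) {$4$};
  \node[circle, fill=red, minimum size=2mm, inner sep=0mm] (B) at (0,-0.95) {};
  \draw[de] (1) -- (2); \draw[de] (1) -- (3); \draw[de] (1) -- (4);
  \draw[le] (B) -- (2); \draw[le] (B) -- (3); \draw[le] (B) -- (4);
  \node at (0,-1.5) {(c)};
\end{scope}
\end{tikzpicture}
\caption{DAGs (a) $\D$ and (b) $\D'$, with latent vertices in red, and
  (c) their common projection, in which $\{2,3,4\}$ is a face.}
\label{fig:example}
\end{center}
\end{figure}

\begin{exm}
  In Figure \ref{fig:example}(a), the error $E_s$ is needed by
  $\{2,3,4\}$ and $E_t$ by $\{3,4\}$.  In (b) the vertex $r$ is a
  hidden common cause of both sets, so we take
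  $\varphi(s) = \varphi(t) = r$, and $\varphi(v) = v$ for observed
  $v$.  Omitting empty tuples, $Y_r = (E_s,E_t)$ and
  $Y_q = (X_1, Y_r)$.  From $Y_q$ and its own error, vertex $3$
  computes
  \[
    X_3 = f_3\bigl(f_t(f_s(X_1,E_s),E_t),E_3\bigr).
  \]
  Vertices $2$ and $4$ are similar, with $4$ receiving $X_1$ and $Y_r$
  directly.
\end{exm}

\begin{rmk} \label{rmk:canon}
  The \emph{canonical DAG} $\bar\G$ of an mDAG $\G$ keeps the directed
  edges and adds, for each maximal face of size at least two, a
  parentless latent vertex whose children are that face.  In $\bar\G$
  the set $H(v)$ consists of $v$ and its latent parents, so
  $\proj(\bar\G,V) = \G$ by \eqref{eqn:edges} and \eqref{eqn:faces}.
  The reduction of \citet{evans:16}, that $\M(\D,V) = \M(\bar\G,V)$
  when $\G = \proj(\D,V)$, is therefore a special case of Theorem
  \ref{thm:main}.
\end{rmk}

\section{Markov Equivalent Graphs} \label{sec:markov}

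\citet[Lemma 6.7 and Proposition 6.8]{evans:16} complements his
theorem by showing that distinct mDAGs without directed edges have
distinct models.  The reason is that perfect agreement requires a
common cause.  This was shown using entropy by \citet{steudel:15}, see
also \citet{fritz:12}, and by Evans using an estimate for approximate
measurability.  Given \eqref{eqn:subst}, it also follows from the
standard hybrid argument of replacing one independent input at a time.

In this section each $\X_v$ contains two distinct measurable points,
labelled $0$ and $1$.  For non-empty $W \subseteq V$, let $P_W$ be the
distribution under which the variables in $W$ all equal one fair bit
and the others are $0$.

\begin{prop} \label{prop:bidi}
  Suppose $\G = \proj(\D,V)$ has no directed edges.  Then
  $P_W \in \M(\D,V)$ if and only if $W$ is a face of $\G$.
\end{prop}

\begin{proof}
  The DAG whose only edges go from one latent vertex to the members of
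  $W$ generates $P_W$.  If $W$ is a face then the projection of this
  DAG is contained in $\G$, and Theorem \ref{thm:main} applies.

  Suppose instead that $W$ is not a face, and that a system $(X,E)$
  for $\D$ generates $P_W$.  By \eqref{eqn:subst},
  $X_w = g_w(E_{H(w)})$.  Pass from $E = E^0$ to an independent copy
  $E^m$ by replacing one error at a time.  Each stage $E^i$ is
  distributed as $E$, so the variables $g_w(E^i_{H(w)})$, $w \in W$,
  almost surely equal one fair bit $Z_i$.  By \eqref{eqn:faces}, the
  vertex whose error is replaced at step $i$ lies outside $H(w)$ for
  some $w \in W$, and so $Z_i = Z_{i-1}$ almost surely.  Thus the
  independent fair bits $Z_0$ and $Z_m$ are almost surely equal, a
  contradiction.
\end{proof}

Evans's counting argument (his Corollary 6.9) now shows that
hyper-edges cannot be avoided.

\begin{cor}
  For any fixed $k$, ordinary graphs on $V$ with $k$ types of edge
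  cannot represent all marginal models once $n = |V|$ is large enough.
\end{cor}

\begin{proof}
  For $n \geq 4$, distinct families of $\lfloor n/2 \rfloor$-subsets
  of $V$ generate distinct mDAGs without directed edges.  By Remark
  \ref{rmk:canon} and Proposition \ref{prop:bidi}, these give
  $2^{\binom{n}{\lfloor n/2 \rfloor}}$ distinct marginal models.  The
  number of ordinary graphs is at most $2^{kn^2}$, which is smaller
  for large $n$.
\end{proof}

\section{Causal Models and Interventions} \label{sec:causal}

We now regard the functions $f_a$ as part of a structural system.  An
\emph{intervention} on $A \subseteq V$ replaces the equation of each
$v \in A$ by $X_v = \xi_v$, for given and possibly random values
$\xi_v$, and keeps all other functions and errors.

\begin{prop} \label{prop:causal}
  If $\proj(\D,V) \subseteq \proj(\D',V)$, then for each structural
  system for $\D$ there is a single system for $\D'$ whose observed
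  variables take the same values under every intervention on observed
  vertices.
\end{prop}

\begin{proof}
  Take the system built in the proof of Theorem \ref{thm:main}, whose
  function at $v \in V$ selects entries of $I_v$ and applies $g_v$.
  The derivation of \eqref{eqn:subst} used only the equations at $v$
  and at latent vertices.  That the selected entries are
  $Y_{\pa_\G(v)}$ and $E_{H(v)}$ used only the equations at latent
  vertices.  So after intervention the observed variables of both
  systems solve
  \[
    x_v = \xi_v \quad (v \in A), \qquad
    x_v = g_v(x_{\pa_\G(v)}, E_{H(v)}) \quad (v \in V \setminus A).
  \]
  Since $\G$ is acyclic, the solution is unique.
\end{proof}

\citet[Proposition 7.4]{evans:16} compares the models for one set $A$
at a time.  Agreement across interventions was established, for finite
state-spaces, by \citet{ansanelli:24}, who also prove a converse.

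\section{Discussion} \label{sec:discuss}

The proof of Theorem \ref{thm:main} explains why an mDAG has two
different kinds of edge.  An observed parent can be sent to each of
its recipients separately, so pairwise information about directed
paths suffices.  An error must originate at one vertex and reach all
its recipients from there, so common causes must be recorded for whole
sets.

The construction enlarges the latent state-spaces, and so, like the
original theorem, it says nothing about models in which these are
prescribed.  Nor does it characterize Markov equivalence in the
presence of directed edges: $1 \rightarrow 2$ and $1 \leftarrow 2$ are
different mDAGs with the same model.  For that problem see
\citet[Section 6]{evans:16} and \citet{ansanelli:25}.

\end{document}
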